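\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{mydef}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Lf}{\mathcal L}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cen}{\operatorname{Center}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Solution Selection for Splitting Methods:\\Relative Interiors, Analytic Centers, and Global Linear Convergence}
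\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local linear convergence theorems for splitting methods apply only when the iterates happen to approach a well-behaved solution. For semidefinite programming (SDP), Ding and Yang recently designed a log-det method that converges linearly to some strictly complementary solution whenever one exists. We ask: \textit{Can a first-order method choose its limit, on a general convex problem, and keep a linear rate?} We work with an arbitrary firmly nonexpansive map, accessed only through evaluations. We prove that an error bound at one fixed point implies an error bound at every point in the relative interior of the fixed-point set. We give a parameter-free restart rule under which the iterates always converge to such a point. If the error bound holds anywhere, the rule restarts finitely often and convergence is globally linear. We then show how to minimize a second objective over the affine hull of the solution set, also at a linear rate. For strictly feasible SDPs with a strictly complementary solution, this yields first-order methods that converge globally and linearly to the analytic center, which is the limit of the central path, or to a low-rank extreme optimal solution.
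\end{abstract}

\section{Introduction}
Our motivating problem is the primal-dual pair of semidefinite programs
\begin{equation}\tag{P}\label{P}
\min\{\ip CX:\A(X)=b,\ X\succeq0\},
\end{equation}
\begin{equation}\tag{D}\label{D}
\max\{b^\top y:\A^*y+S=C,\ S\succeq0\},
\end{equation}
where $X,S,C$ are symmetric $n\times n$ matrices and $\A$ is a linear map onto $\mathbb R^m$. A KKT point $(X,y,S)$ is a primal-dual feasible triple with $\ip XS=0$. It is \emph{strictly complementary} if $X+S\succ0$, and \emph{maximally complementary} if no KKT point has larger $\rank(X+S)$.

The usual first-order methods for this pair are the alternating direction method of multipliers (ADMM)~\cite{WGY} and the primal-dual hybrid gradient method (PDHG)~\cite{CP}. Both converge linearly if their limit is strictly complementary~\cite{KJY,Jiang,DLY}. Results of the same conditional form are known for other cones~\cite{DLY}, for conic quadratic programs~\cite{Li}, and for partly smooth problems~\cite{LFP}. The user does not control the limit, however, and ADMM can slow down near other solutions even when a strictly complementary one exists~\cite{KY}.

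Ding and Yang~\cite{DY} addressed this \emph{solution-selection} problem for SDP. Their method, TriLog-PDHG, places a log-det kernel on $X+S$. With a sufficiently small shift it converges to a maximally complementary solution. With no shift it converges linearly to a strictly complementary solution, if there is one. The construction depends on the semidefinite cone, whereas the difficulty it removes occurs throughout convex optimization. This suggests our first question.
\begin{center}
\textit{If a splitting method converges linearly near one solution of a convex problem, can it be made to converge linearly from every starting point?}
\end{center}

The guarantees in~\cite{DY} also leave the limit unspecified. Interior-point theory says more: under strict feasibility and strict complementarity, the central path converges to the \emph{analytic center}, the KKT point that maximizes $\log\det(X+S)$~\cite{LSZ}. Other applications call for the solution nearest to a given point, or for an extreme solution, which has low rank~\cite{Pataki}. Our second question is therefore the following.
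\begin{center}
\textit{Can a first-order method converge linearly to a prescribed solution, and in particular to the one selected by the central path?}
\end{center}

We give positive answers to both questions. The algorithms treat the splitting method as a black box and store a constant number of iterates.

\medskip
\noindent\textbf{Our contribution.} Let $T$ be a firmly nonexpansive map with a nonempty fixed-point set $\Z$.
\begin{itemize}
\item We introduce the \emph{twin iteration}, which runs two coupled copies of $T$. It finds a chord of $\Z$ in nearly any desired direction, and the midpoints of such chords lead to the relative interior $\ri\Z$ (Section~\ref{sec:twin}).
\item We prove that an error bound at one point of $\Z$ propagates to all of $\ri\Z$. We then give a parameter-free restart rule whose iterates always converge to a point of $\ri\Z$. If the error bound holds somewhere, the method is eventually the unmodified iteration of $T$ and converges linearly (Section~\ref{sec:ri}).
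\item We show that magnifying $T$ around a point of $\ri\Z$ simulates the projection onto $\aff\Z$. This gives linear convergence to the minimizer of a second objective (Section~\ref{sec:prescribed}).
\item For SDP, we obtain the two selection guarantees of~\cite{DY}, and a global linear rate under strict complementarity, from ordinary PDHG or ADMM steps. We also obtain global linear convergence to the analytic center, to an extreme solution, and to the solution nearest to almost any given point (Section~\ref{sec:sdp}).
\end{itemize}

The classical way to prescribe a limit is to add a vanishing multiple of the second objective, as in Halpern's iteration~\cite{Halpern}, hybrid steepest descent~\cite{Yamada}, and bilevel gradient methods~\cite{SS}. The general guarantees for these methods are sublinear. For linear programs a fixed small multiple is exact~\cite{FT}, but this fails for SDP even under strict complementarity. For example, $\min\{X_{11}:X_{22}=1,\ X\succeq0\}$ forces $X_{12}=0$, while adding $-\lambda X_{12}$ to the objective gives $X_{12}=\lambda/2$. Our method does not mix the two objectives.

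Several ingredients have precedents. Combining solutions to reach a relative interior is standard in linear programming~\cite{FRT}, and symmetric pairs of perturbations are used in randomized smoothing~\cite{NS}. The passage from an error bound to a linear rate is also standard~\cite{BNP}. Lemma~\ref{lem:local} is a local form of the fact that a Fej\'er sequence with respect to an affine set has a constant projection onto it~\cite[Chapter~5]{BC}.

Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:twin}--\ref{sec:prescribed} develop the general theory, and Section~\ref{sec:sdp} applies it to SDP.

\section{Preliminaries}\label{sec:prelim}
Let $\mathcal H$ be a Euclidean space of dimension $d$. We write $B(z,r)$ for a closed ball and $P_{\mathcal C}$ for the projection onto a closed convex set $\mathcal C$. A map $T:\mathcal H\to\mathcal H$ is \emph{firmly nonexpansive} if its residual $R:=I-T$ satisfies
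\begin{equation}\label{eq:coco}
\ip{R(z)-R(z')}{z-z'}\geq\|R(z)-R(z')\|^2\qquad\text{for all }z,z'.
\end{equation}
Both $T$ and $R$ are then $1$-Lipschitz. Examples are the proximal point method, Douglas--Rachford splitting, ADMM, PDHG in its natural inner product, and $\frac12(I+N)$ for any nonexpansive map $N$~\cite{BC}.

\begin{ass}[Solvability]\label{ass}
The map $T$ is firmly nonexpansive and $\Z:=\Fix T\neq\emptyset$.
\end{ass}

This assumption is in force throughout. The set $\Z$ is closed and convex, and \eqref{eq:coco} gives the Fej\'er inequality
\begin{equation}\label{eq:fejer}
\|Tz-z^*\|^2+\|R(z)\|^2\leq\|z-z^*\|^2\qquad(z^*\in\Z).
\end{equation}
The iterates $T^kz$ converge to a point $\bar z\in\Z$, their residual norms are nonincreasing, and $\|T^kz-\bar z\|\leq2\dist(T^kz,\Z)$; see~\cite[Chapter~5]{BC}.

Let $\Lf:=\aff\Z$, and let $V:=\Lf-\Lf$ be the parallel subspace. The \emph{depth} of $c\in\Z$ is
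\[
\depth(c):=\sup\{\rho\geq0:\Lf\cap B(c,\rho)\subseteq\Z\}.
\]
It is positive exactly on the relative interior $\ri\Z$, which is nonempty.

\begin{mydef}[Regular fixed point]
A point $\bar z\in\Z$ is \emph{regular}, with radius $r>0$ and constant $\kappa>1$, if
\[
\dist(z,\Z)\leq\kappa\|R(z)\|\qquad\text{for all }z\in B(\bar z,r).
\]
\end{mydef}

Regularity is the same as local linear convergence. Indeed, by \eqref{eq:fejer}, $T$ maps $B(\bar z,r)$ into itself, and on this ball
\begin{equation}\label{eq:contract}
\dist(Tz,\Z)\leq\theta\dist(z,\Z),\qquad\theta:=\sqrt{1-\kappa^{-2}}.
\end{equation}
Conversely, suppose that $\dist(T^kz,\Z)\leq\frac12\dist(z,\Z)$ for some $k$ and all $z$ near $\bar z$. Then $\dist(z,\Z)\leq2\|z-T^kz\|\leq2k\|R(z)\|$.

\section{The Twin Iteration}\label{sec:twin}
In this section we construct points of $\ri\Z$ from evaluations of $T$. Fix a starting point $z^0$, a spread $\sigma\in(0,1]$, and a probe $\xi$ with $\|\xi\|\leq1$. The \emph{twin iteration} starts from $(x^0,h^0)=(z^0,\xi)$ and sets
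\begin{equation}\label{eq:twin}
R_\pm^k:=R(x^k\pm\sigma h^k),\qquad
x^{k+1}=x^k-\tfrac12(R^k_++R^k_-),\qquad
h^{k+1}=h^k-\tfrac\sigma2(R^k_+-R^k_-).
\end{equation}
The two copies $x^k\pm\sigma h^k$ behave like the ends of a stiff rod. The midpoint moves freely, while $h^k$ changes slowly. The next lemma shows that, for small $\sigma$, the rod loses little more than its component orthogonal to $V$.

For the analysis, fix $z^\circ\in\Z$ with $\depth(z^\circ)\geq\rho_0>0$, and put $B_0:=(1+\|z^0-z^\circ\|^2)^{1/2}$.

\begin{lem}[Chords in a prescribed direction]\label{lem:twin}
One step of \eqref{eq:twin} is a firmly nonexpansive map of $\mathcal H\times\mathcal H$. The iterates stay within $B_0$ of $(z^\circ,0)$ and converge to a pair $(\bar x,\bar h)$ with
\[
\bar x\pm\sigma\bar h\in\Z,\qquad \|\bar h-P_V\xi\|\leq\frac{\sigma B_0^2}{2\rho_0}.
\]
\end{lem}

\begin{proof}
Take two states that differ by $(\Delta x,\Delta h)$, and let $\Delta_\pm$ be the corresponding differences of $R_\pm$. The twin residuals differ by $\Delta:=(\frac12(\Delta_++\Delta_-),\frac\sigma2(\Delta_+-\Delta_-))$. By \eqref{eq:coco} and the parallelogram law,
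\[
\ip{\Delta}{(\Delta x,\Delta h)}=\tfrac12\sum_\pm\ip{\Delta_\pm}{\Delta x\pm\sigma\Delta h}
\geq\tfrac12\bigl(\|\Delta_+\|^2+\|\Delta_-\|^2\bigr)\geq\|\Delta\|^2.
\]
So the map is firmly nonexpansive. Its fixed points are the pairs with $x\pm\sigma h\in\Z$, and $(z^\circ,0)$ is one of them. This gives boundedness, convergence, and $\bar h\in V$.

For a unit vector $u\in V$ and $s:=\rho_0/\sigma$, the pair $(z^\circ,su)$ is also a fixed point. The Fej\'er inequality gives
\[
\|\bar h-su\|^2\leq\|z^0-z^\circ\|^2+\|\xi-su\|^2.
\]
Expanding the squares yields $2s\ip{\xi-\bar h}{u}\leq B_0^2$. Now maximize over $u$.
\end{proof}

When $\Z$ is semialgebraic, as it is for SDP, a single run is enough.

\begin{thm}[Selection by one twin run]\label{thm:single}
Suppose $\Z$ is semialgebraic. For almost every $\xi$ in the unit ball there is $\bar\sigma>0$ such that, for every $\sigma\in(0,\bar\sigma)$, the sequence $x^k$ in \eqref{eq:twin} converges to a point of $\ri\Z$.
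\end{thm}

\begin{proof}
We may assume $V\neq\{0\}$. Let $\Gamma$ be the set of $v\in V$ such that $x\pm tv\in\Z$ for some $t>0$ and some $x\in\Z\setminus\ri\Z$. Such a segment lies entirely in the relative boundary of $\Z$. Ewald, Larman, and Rogers~\cite{ELR} proved that the directions of the segments in the boundary of a convex body form a null subset of the sphere. Applying this in $\Lf$ to the intersections of $\Z$ with large balls shows that $\Gamma$ is null in $V$. Since $\Gamma$ is semialgebraic, its closure is null too. Thus $P_V\xi$ lies outside this closure for almost every $\xi$. By Lemma~\ref{lem:twin}, $\bar h\notin\Gamma$ for small $\sigma$, and hence $\bar x\in\ri\Z$.
\end{proof}

Averaging several runs removes both the threshold $\bar\sigma$ and the assumption on $\Z$. Fix a \emph{probing sequence}: vectors $\xi_1,\xi_2,\ldots$ in the unit ball such that $\ip u{\xi_i}\not\to0$ for every $u\neq0$. Cycling through a basis has this property. So do independent uniform unit vectors, almost surely.

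\begin{alg}[Centering]\label{alg:center}
Given an integer $\ell\geq1$, do the following for $i=1,\ldots,\ell$: run $\ell$ steps of \eqref{eq:twin} from $(z^0,\xi_i)$ with $\sigma=1/i$, and call the final midpoint $x_i^\ell$. Return
\[
\Cen_\ell(T):=\frac{z^0}{\ell+1}+\sum_{i=1}^\ell w_ix_i^\ell,\qquad w_i:=\frac1{i(i+1)}.
\]
\end{alg}

This takes $2\ell^2$ evaluations of $T$. The runs can be carried out one after another.

\begin{prop}[Convergence of the centers]\label{prop:center}
The points $c_\ell:=\Cen_\ell(T)$ converge to a point $c\in\ri\Z$. If the probes cycle through an orthonormal basis, then
\begin{equation}\label{eq:depth}
\depth(c)\geq\frac1{2\sqrt d\,(i_0+d)^3},\qquad i_0:=\bigl\lceil\sqrt d\,B_0^2/\rho_0\bigr\rceil.
\end{equation}
\end{prop}

\begin{proof}
Let $(\bar x_i,\bar h_i)$ be the limit of run $i$. All midpoints lie in $B(z^\circ,B_0)$ and $\sum_iw_i=1$. By dominated convergence, $c_\ell\to c:=\sum_iw_i\bar x_i\in\Z$. Replacing $\bar x_i$ by $\bar x_i\pm\bar h_i/i$ in this sum shows that $c\pm w_i\bar h_i/i\in\Z$. For every unit $u\in V$ and every $i$, Lemma~\ref{lem:twin} therefore gives
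\[
\sup_{z\in\Z}\ip u{z-c}\geq\frac{w_i}i|\ip u{\bar h_i}|
\geq\frac{w_i}i\left(|\ip u{\xi_i}|-\frac{B_0^2}{2\rho_0i}\right).
\]
The right side is positive for some $i$. Thus no hyperplane of $\Lf$ supports $\Z$ at $c$, and $c\in\ri\Z$.

For an orthonormal basis, some $i\in[i_0,i_0+d-1]$ has $|\ip u{\xi_i}|\geq d^{-1/2}$. For that $i$ the right side is at least the bound in \eqref{eq:depth}. By separation, $\depth(c)$ is the infimum of the left side over $u$.
\end{proof}

\section{Relative-Interior Selection and Global Linear Convergence}\label{sec:ri}
The first result of this section explains why the relative interior is the right target on every problem.

\begin{thm}[Propagation of regularity]\label{thm:propagate}
If one point of $\Z$ is regular, then every point of $\ri\Z$ is regular. More precisely, let $\bar z$ be regular with radius $r$ and constant $\kappa$, let $\depth(c)\geq2\rho>0$, and put $D:=\|c-\bar z\|+\rho$. Then $c$ is regular with radius $\rho$ and constant
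\[
\kappa^2\left(1+\frac D\rho\right)\max\left\{1,\frac Dr\right\}.
\]
\end{thm}

It follows that iterating $T$ from a sufficiently late center $c_\ell$ gives linear convergence. The following rule finds such a start without knowing any constant of the problem.

\begin{alg}[Restart by a reflection test]\label{alg:restart}
Set $z\leftarrow z^0$. For $\ell=2,4,8,\ldots$:
\begin{enumerate}
\item Compute the candidate $x_\ell:=T^{\ell^2}(\Cen_\ell(T))$.
\item Repeat $z\leftarrow Tz$ for $\ell^2$ steps.
\item If $\|R(2z-x_\ell)\|>1/\ell$, restart by setting $z\leftarrow x_\ell$.
\end{enumerate}
\end{alg}

Let $z^k$ denote the value of $z$ after $k$ evaluations of $T$ in total, including those spent on candidates and tests.

\begin{thm}[Selection and global linear convergence]\label{thm:main}
For every $z^0$, Algorithm~\ref{alg:restart} has the following properties.

\emph{(i) Selection.} The sequence $z^k$ converges to a point $\bar z\in\ri\Z$.

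\emph{(ii) Linear convergence.} If $T$ has a regular fixed point, then only finitely many restarts occur, and there are $C_1>0$ and $\vartheta\in(0,1)$ such that
\[
\|z^k-\bar z\|\leq C_1\vartheta^k\qquad\text{for every }k\geq0.
\]
\end{thm}

Under a global H\"older bound, the work needed to produce an accurate and well-centered candidate is polynomial. For an SDP with a strictly complementary solution, such a bound follows from~\cite{Sturm}.

\begin{prop}[Polynomial global complexity]\label{prop:poly}
Suppose $z^\circ$ is regular with radius $\rho_0$ and constant $\kappa$, and that $\dist(z,\Z)^2\leq H\|R(z)\|$ on $B(z^\circ,2B_0)$. Let the probes cycle through an orthonormal basis. There is a universal polynomial $Q=Q(d,\kappa,H,B_0,1/\rho_0)$ with the following property. For every $\varepsilon\in(0,1)$, within $Q\log(2/\varepsilon)$ evaluations, Algorithm~\ref{alg:restart} computes a candidate within $\varepsilon$ of a fixed point of depth at least $1/Q$.
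\end{prop}

\noindent\textit{Proof Sketch of Theorems \ref{thm:propagate} and \ref{thm:main}.} Near a point of $\ri\Z$, the residual is almost orthogonal to $V$. A point there with a small residual can therefore be pulled along a segment toward the regular point while its residual stays small. This proves Theorem~\ref{thm:propagate}. If the reflection test passes forever, the limit is the midpoint of $c\in\ri\Z$ and another fixed point. If it fails infinitely often, the limit is $c$ itself. Regularity rules out the second case.

\subsection{Proofs of Theorems \ref{thm:propagate} and \ref{thm:main} and Proposition \ref{prop:poly}}

\begin{proof}[Proof of Theorem \ref{thm:propagate}]
Let $z\in B(c,\rho)$, $p:=P_\Lf z$, and $\delta:=\|z-p\|$. Then $p\in\Z$ has depth at least $\rho$, and $\delta=\dist(z,\Z)$. Both $z$ and $p$ are within $D$ of $\bar z$.

The point $p':=p+(\rho/D)(p-\bar z)$ lies in $\Z$, so $\ip{R(z)}{z-p'}\geq0$. This rearranges to $\ip{R(z)}{p-\bar z}\leq(D/\rho)\ip{R(z)}{z-p}$. Hence
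\begin{equation}\label{eq:prop1}
\ip{R(z)}{z-\bar z}\leq(1+D/\rho)\,\delta\,\|R(z)\|.
\end{equation}
Let $t:=\min\{1,r/D\}$ and $z_t:=\bar z+t(z-\bar z)\in B(\bar z,r)$. Since $\dist(z_t,\Z)\geq\dist(z_t,\Lf)=t\delta$,
\[
\frac{t^2\delta^2}{\kappa^2}
\overset{\rm(a)}\leq\|R(z_t)\|^2
\overset{\rm(b)}\leq t\ip{R(z_t)}{z-\bar z}
\overset{\rm(c)}\leq t\ip{R(z)}{z-\bar z}.
\]
Here (a) is the regularity of $\bar z$, while (b) and (c) apply \eqref{eq:coco} to the pairs $(z_t,\bar z)$ and $(z,z_t)$. Combining this with \eqref{eq:prop1} gives $\delta\leq\kappa^2t^{-1}(1+D/\rho)\|R(z)\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be as in Proposition~\ref{prop:center}. By \eqref{eq:fejer}, $\|x_\ell-c\|\leq\|c_\ell-c\|\to0$.

(i) Suppose there are infinitely many restarts. Between restarts $\|z-c\|$ does not increase, and the restart points tend to $c$. Thus $z^k\to c\in\ri\Z$.

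Otherwise $z$ is eventually updated by $T$ alone, so $z^k\to\bar z\in\Z$. Passing to the limit in the test gives $R(2\bar z-c)=0$. Thus $\bar z$ is the midpoint of $c\in\ri\Z$ and $2\bar z-c\in\Z$, and it lies in $\ri\Z$.

(ii) Fix $\rho>0$ with $\depth(c)\geq2\rho$. By Theorem~\ref{thm:propagate}, the contraction \eqref{eq:contract} holds on $B(c,\rho)$ with some $\theta<1$. Choose $\ell_0$ such that
\[
\|c_\ell-c\|\leq\rho/2\quad\text{and}\quad3\rho\theta^{\ell^2}\leq1/\ell\qquad\text{for all }\ell\geq\ell_0.
\]
Suppose a restart occurs in an epoch with $\ell\geq\ell_0$. From then on $z\in B(c,\rho/2)$. At the test of any later epoch $\ell$, both $z$ and $x_\ell$ result from $\ell^2$ steps inside this ball. Each is therefore within $\rho\theta^{\ell^2}$ of its projection onto $\Z$. These projections, $z'$ and $x'$, lie in $B(c,\rho/2)$. Hence $2z'-x'\in\Lf\cap B(c,3\rho/2)\subseteq\Z$, and
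\[
\|R(2z-x_\ell)\|\leq\dist(2z-x_\ell,\Z)\leq3\rho\theta^{\ell^2}\leq1/\ell.
\]
So no further restart occurs.

By (i) and Theorem~\ref{thm:propagate}, the limit $\bar z$ is regular. By \eqref{eq:contract}, the final run of $T$ converges linearly to $\bar z$. An epoch costs $4\ell^2+1$ evaluations, of which $\ell^2$ update $z$, and the epoch costs grow geometrically. The rate is therefore linear in $k$. The finitely many earlier iterates are absorbed into $C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
By the Fej\'er inequality and the monotonicity of residual norms, the twin residual of run $i$ after $\ell$ steps is at most $B_0/\sqrt\ell$. Hence $\|R_\pm^\ell\|\leq2iB_0/\sqrt\ell$, and both copies are within $\delta_i:=(2iHB_0)^{1/2}\ell^{-1/4}$ of $\Z$. The state is then within $2i\delta_i$ of a twin fixed point, so $\|x_i^\ell-\bar x_i\|\leq4i\delta_i$. Use this bound for $i\leq\ell^{1/6}$, and the bound $2B_0$ for the remaining terms, whose total weight is at most $\ell^{-1/6}$. This gives
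\[
\|c_\ell-c\|\leq\bigl(8\sqrt{2HB_0}+2B_0\bigr)\ell^{-1/6}.
\]
Let $2\rho$ be the bound in \eqref{eq:depth}. By Theorem~\ref{thm:propagate}, $c$ is regular with radius $\rho$ and a polynomially bounded constant $\kappa_c$. Once $\ell$ exceeds a polynomial, $c_\ell\in B(c,\rho)$. Then $\dist(x_\ell,\Z)\leq\rho\exp(-\ell^2/(2\kappa_c^2))$, and $P_\Z x_\ell$ has depth at least $\rho$. The work through epoch $\ell$ is $O(\ell^2)$.
\end{proof}

\section{Prescribed Selection at a Linear Rate}\label{sec:prescribed}
Let $\varphi$ be a proper closed convex function whose proximal map is available. We now solve
\begin{equation}\label{eq:second}
\min\{\varphi(p):p\in\Lf\}.
\end{equation}
This is minimization over $\Z$ whenever $\Lf\cap\operatorname{dom}\varphi\subseteq\Z$. For the KKT set of any conic linear program, one arranges this by including the cone constraints in $\varphi$, because the remaining optimality conditions are linear.

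If $\Lf$ were known, we could use the Douglas--Rachford map
\begin{equation}\label{eq:DR}
T_\varphi(u):=u-p+P_\Lf(2p-u),\qquad p:=\prox_\varphi(u),
\end{equation}
which is firmly nonexpansive~\cite{LM}. A point $u$ is fixed exactly when $p\in\Lf$ and $u-p\in V^\perp$. Since $u-p\in\partial\varphi(p)$, the point $p$ then solves \eqref{eq:second}.

We replace the unknown projection by iterations of a \emph{magnified} copy of $T$. For $x\in\mathcal H$ and $\tau>0$, define
\begin{equation}\label{eq:zoom}
\widehat R(a):=\tau^{-1}R\bigl(x+\tau(a-x)\bigr),\qquad\widehat T:=I-\widehat R.
\end{equation}
The fixed-point set of $\widehat T$ is $\Z$ dilated about $x$ by the factor $1/\tau$. If $x$ is very close to a point of $\ri\Z$, the dilation pushes the boundary of $\Z$ far away and almost preserves $\Lf$.

\begin{alg}[Prescribed selection]\label{alg:select}
For $\ell=2,4,8,\ldots$, compute an output $p_\ell$ as follows.
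\begin{enumerate}
\item \emph{Magnify.} Set $x:=T^{\ell^2}(\Cen_\ell(T))$ and $\tau:=\|R(x)\|^{1/2}+2^{-\ell^2}$ in \eqref{eq:zoom}.
\item \emph{Center.} Set $u\leftarrow\Cen_{\lceil\sqrt\ell\rceil}(\widetilde T)$, where $\widetilde T$ is \eqref{eq:DR} with $P_\Lf$ replaced by $\widehat T^{\,\ell}$.
\item \emph{Refine.} Set $\nu\leftarrow0$, $r\leftarrow1/\ell$, $t\leftarrow1$, and $p_\ell\leftarrow\prox_\varphi(u)$. Repeat the following pass, stopping as soon as this step has used $\ell^2$ evaluations of $R$.
\begin{enumerate}
\item Set $p\leftarrow\prox_\varphi(u)$, $q\leftarrow2p-u$, and $a\leftarrow q-\nu$.
\item While $\|\widehat R(a)\|>r/t^2$, set $a\leftarrow\widehat Ta$.
\item Set $\nu\leftarrow q-a$ and $u\leftarrow u-p+a$.
\item If $\|a-p\|\leq r$, set $p_\ell\leftarrow p$, $r\leftarrow r/2$, and $t\leftarrow1$. Otherwise set $t\leftarrow t+1$.
\end{enumerate}
\end{enumerate}
\end{alg}

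Epoch $\ell$ uses $O(\ell^2)$ evaluations of $T$ and of $\prox_\varphi$.

\begin{thm}[Prescribed selection]\label{thm:prescribed}
Suppose that $T$ and $T_\varphi$ each have a regular fixed point, and that \eqref{eq:second} has a unique solution $p^*$. For every $z^0$ there are $C_2,\gamma>0$ such that
\[
\|p_\ell-p^*\|\leq C_2e^{-\gamma\ell^2}\qquad\text{in every epoch }\ell.
\]
Thus the latest output converges to $p^*$ linearly in the total number of evaluations.
\end{thm}

The hypothesis on $T_\varphi$ is the one that would be needed for local linear convergence even if $\Lf$ were known. We verify it for three selection rules in Section~\ref{sec:sdp}.

\medskip
\noindent\textit{Proof Sketch of Theorem \ref{thm:prescribed}.} Iterating $\widehat T$ contracts the distance to $\Lf$ and moves along $V$ by only $O(\tau)$, which is exponentially small. The correction $\nu$ therefore stays essentially in $V^\perp$ and can be reused as a warm start without bias. With this warm start, each halving of the error costs a bounded number of evaluations. Step~2 places $u$ near a regular fixed point of $T_\varphi$.

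\subsection{Proof of Theorem \ref{thm:prescribed}}
Let $c=\lim c_\ell$. By Theorem~\ref{thm:propagate}, we may fix $\rho>0$ and $\kappa$ such that $\depth(c)\geq2\rho$ and $c$ is regular with radius $\rho$ and constant $\kappa$. Let $\theta$ be as in \eqref{eq:contract}. Note that $\dist(\cdot,\Z)=\dist(\cdot,\Lf)$ on $B(c,\rho)$.

\begin{lem}[Motion is almost normal]\label{lem:local}
For all $z\in B(c,\rho)$ and $k\geq0$,
\[
\|P_V(T^kz-z)\|\leq\frac{\dist(z,\Lf)^2}{2\rho}.
\]
\end{lem}

\begin{proof}
Suppose $v:=P_V(T^kz-z)\neq0$. The point $z':=P_\Lf z-\rho v/\|v\|$ lies in $\Z$. By \eqref{eq:fejer},
\[
(\|v\|+\rho)^2\leq\|T^kz-z'\|^2\leq\|z-z'\|^2=\dist(z,\Lf)^2+\rho^2.\qedhere
\]
\end{proof}

Below, all constants hidden in $O(\cdot)$ are independent of $\ell$.

\begin{lem}[Magnification]\label{lem:zoom}
Let $x,\tau$ be as in Step~1, and put $\delta(a):=\tau^{-1}\dist(x+\tau(a-x),\Lf)$. Fix a bounded set $\Omega$. For all large $\ell$, we have $\tau\leq e^{-\gamma_0\ell^2}$ with a constant $\gamma_0>0$. Moreover, for $a\in\Omega$ and $a_k:=\widehat T^ka$, uniformly in $k$,
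\begin{gather}
\delta(a_k)\leq\theta^k\delta(a),\qquad
\|\widehat R(a_k)\|\leq\delta(a_k)\leq\kappa\|\widehat R(a_k)\|,\label{eq:zoom1}\\
|\delta(a_k)-\dist(a_k,\Lf)|\leq\kappa\tau,\qquad
\|P_V(a_k-a)\|=O(\tau).\label{eq:zoom2}
\end{gather}
\end{lem}

\begin{proof}
For large $\ell$ we have $c_\ell\in B(c,\rho)$, so $\|R(x)\|\leq\rho\theta^{\ell^2}$. This bounds $\tau$. Regularity gives $\dist(x,\Lf)\leq\kappa\tau^2$.

Since $x\to c$ and $\tau\to0$, the point $z:=x+\tau(a-x)$ lies in $B(c,\rho)$ for large $\ell$. By \eqref{eq:zoom}, $T^kz=x+\tau(a_k-x)$. Thus \eqref{eq:zoom1} follows from regularity and \eqref{eq:contract}. For any point $a'$,
\[
\delta(a')=\Bigl\|P_{V^\perp}(a'-c)+\frac{1-\tau}\tau P_{V^\perp}(x-c)\Bigr\|,
\]
and the second term has norm at most $\kappa\tau$. This gives the first part of \eqref{eq:zoom2}, and it shows that $\delta$ is bounded on $\Omega$. Finally, Lemma~\ref{lem:local} gives $\|P_V(a_k-a)\|\leq\tau\delta(a)^2/(2\rho)$.
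\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribed}]
It suffices to treat large $\ell$. Apply Proposition~\ref{prop:center} and Theorem~\ref{thm:propagate} to $T_\varphi$. The points $\Cen_j(T_\varphi)$ converge to a regular fixed point $c'$ of $T_\varphi$. Let $\rho'$, $\kappa'$, and $\theta'$ be its radius, constant, and contraction factor.

\underline{Step 1: The centering step approaches $c'$.}
By Lemma~\ref{lem:zoom}, $\|\widetilde T(u)-T_\varphi(u)\|=O(\theta^\ell+\tau)$ on any fixed bounded set. The exact twin iterates for $T_\varphi$ are uniformly bounded, and the exact twin map is nonexpansive. By induction on the number of steps, the twin iterates for $\widetilde T$ stay within $O(\sqrt\ell(\theta^\ell+\tau))\leq1$ of the exact ones. Hence the point produced by Step~2 of the algorithm tends to $c'$ as $\ell\to\infty$.

\underline{Step 2: The error of a pass.}
In a completed pass, let $e:=a-P_\Lf q$ after the inner loop. The update is then $u\leftarrow T_\varphi(u)+e$. We claim that $u$ stays in $B(c',\rho')$ and that
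\begin{equation}\label{eq:err}
\|e\|\leq\kappa r/t^2+\omega,\qquad\text{where }\omega=O(\ell^2\tau).
\end{equation}
We argue by induction on the passes. As long as $u\in B(c',\rho')$ and the earlier errors are at most $1$, the vectors $q$, $\nu$, and $q-\nu$ lie in a fixed bounded set. So Lemma~\ref{lem:zoom} applies.

The change of $\nu$ in a pass is minus the displacement of $a$ in the inner loop. By \eqref{eq:zoom2}, each pass changes $P_V\nu$ by $O(\tau)$. There are at most $\ell^2$ passes, and $P_Ve=-P_V\nu$, so $\|P_Ve\|=O(\ell^2\tau)$. The stopping test and \eqref{eq:zoom1}--\eqref{eq:zoom2} give $\|P_{V^\perp}e\|=\dist(a,\Lf)\leq\kappa r/t^2+\kappa\tau$. This proves \eqref{eq:err}.

The errors of all passes sum to at most $4\kappa/\ell+\ell^2\omega$, which tends to zero. Since $T_\varphi$ does not increase the distance to $c'$, the next $u$ also lies in $B(c',\rho')$. This closes the induction.

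\underline{Step 3: Recorded points are accurate.}
Suppose a pass that starts from $u$ records $p$ at level $r$. Then
\[
\|u-T_\varphi(u)\|=\|p-P_\Lf q\|\leq(1+\kappa)r+\omega.
\]
The map $\prox_\varphi$ is nonexpansive and sends $\Fix T_\varphi$ to $p^*$. Therefore
\begin{equation}\label{eq:record}
\|p-p^*\|\leq\dist(u,\Fix T_\varphi)\leq\kappa'\bigl((1+\kappa)r+\omega\bigr).
\end{equation}

\underline{Step 4: The cost of a level.}
Consider a level with $r\geq4\omega/(1-\theta')$. Let $s_t:=\dist(u,\Fix T_\varphi)$ before its $t$-th pass. By \eqref{eq:contract} and \eqref{eq:err},
\[
s_{t+1}\leq\theta's_t+\kappa r/t^2+\omega,\qquad
\|a-p\|\leq s_t+\kappa r/t^2+\omega.
\]
Unrolling the recursion shows that, in pass $t$,
\begin{equation}\label{eq:level}
\|a-p\|\leq(\theta')^{t-1}s_1+\kappa r\Bigl(\frac1{t^2}+\sum_{j<t}\frac{(\theta')^{t-1-j}}{j^2}\Bigr)+\frac r2.
\end{equation}
The expression in parentheses tends to zero as $t\to\infty$.

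At every level after the first, \eqref{eq:err} and \eqref{eq:record} give $s_1=O(r)$. By \eqref{eq:level}, the level ends after $O(1)$ passes, and each pass moves $u$ by $O(r)$. Each inner loop starts from $a_{\rm old}+q-q_{\rm old}$, where $a_{\rm old},q_{\rm old}$ come from the preceding pass. We have $\delta(a_{\rm old})\leq2\kappa r$. Also $\|q-q_{\rm old}\|=O(r)$, because $2\prox_\varphi-I$ is nonexpansive. Since $\delta$ is $1$-Lipschitz, the inner loop starts with $\delta=O(r)$. By \eqref{eq:zoom1}, it stops after $O(1)$ steps. So the level costs $O(1)$ evaluations.

At the first level, $s_1\leq\rho'$ and $r=1/\ell$. The same estimates give $O(\log\ell)$ passes with $O(\log\ell)$ inner steps each.

\underline{Step 5: Conclusion.}
With $\ell^2$ evaluations, the algorithm either completes a number of levels proportional to $\ell^2$, or completes every level with $r\geq4\omega/(1-\theta')$. In both cases the last recorded level is exponentially small in $\ell^2$, as is $\omega$. The theorem follows from \eqref{eq:record}.
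\end{proof}

\section{Consequences for Semidefinite Programming}\label{sec:sdp}
Let $\K$ be the KKT set of \eqref{P}--\eqref{D}. Its relative interior is the set of maximally complementary solutions; see~\cite[Appendix~A]{DY}. Let $\Pi$ be the projection onto the positive semidefinite cone.

For $U=(X,y,S)$ and $\eta^2(1+\|\A\|^2)<1$, the PDHG step $U\mapsto U^+$ is
\begin{gather*}
X^+=X-\eta(C-\A^*y-S),\\
y^+=y-\eta\bigl(\A(2X^+-X)-b\bigr),\qquad
S^+=\Pi\bigl(S-\eta(2X^+-X)\bigr).
\end{gather*}
Define $MU:=U/\eta+(\A^*y+S,\A(X),X)$, so that $0\prec M\prec(2/\eta)I$. Direct substitution shows that $M(U-U^+)\in\mathcal F(U^+)$, where
\[
\mathcal F(U):=\bigl(C-\A^*y-S,\ \A(X)-b,\ X+N_{\mathbb S^n_+}(S)\bigr)
\]
is monotone and has zero set $\K$. Hence PDHG is firmly nonexpansive in the $M$-inner product. Since $M\succeq(\eta/2)M^2$, the residual
\begin{equation}\label{eq:euclid}
R(U):=\tfrac\eta2M(U-U^+)
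\end{equation}
satisfies \eqref{eq:coco} in the standard inner product. The two maps have the same regular fixed points.

ADMM with penalty $\beta>0$ is the firmly nonexpansive map
\[
Z\mapsto Z-p+P_{\{\A(X)=b\}}(2p-Z),\qquad p=\Pi(Z-\beta C).
\]
Its fixed-point set is the image of $\K$ under $(X,y,S)\mapsto X+\beta\A^*y$, and this linear map is injective on $\K$.

Put $\B U:=X+S$, and let $\iota$ be the indicator function of $\mathcal C:=\{U:\B U\succeq0\}$. We use the selection functions
\[
\varphi_{\rm ac}(U):=-\log\det(\B U),\qquad
\varphi_{\lambda,G}(U):=\tfrac\lambda2\|U\|^2-\ip GU+\iota(U)\quad(\lambda\in\{0,1\}).
\]
Since $\B\B^*=2I$, each proximal map costs one eigendecomposition:
\begin{gather*}
\prox_{\varphi_{\rm ac}}(u)=u+\tfrac14\B^*\bigl(((\B u)^2+8I)^{1/2}-\B u\bigr),\\
\prox_{\varphi_{\lambda,G}}(u)=P_{\mathcal C}\Bigl(\frac{u+G}{1+\lambda}\Bigr),\qquad
P_{\mathcal C}(u)=u+\tfrac12\B^*\bigl(\Pi(\B u)-\B u\bigr).
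\end{gather*}

\begin{thm}[Selection for SDP]\label{thm:sdp}
Suppose $\K\neq\emptyset$, and start from any point.

\emph{(i) Complementarity.} Algorithm~\ref{alg:restart} applied to PDHG or ADMM converges to a maximally complementary solution. If a strictly complementary solution exists, it restarts finitely often and converges linearly to one.

In the remaining parts, suppose a strictly complementary solution exists, and run Algorithm~\ref{alg:select} with the residual \eqref{eq:euclid}.

\emph{(ii) Analytic center.} If $\K$ is bounded and $\varphi=\varphi_{\rm ac}$, the outputs converge linearly to the analytic center of $\K$.

\emph{(iii) Extreme solution.} If $\K$ is bounded and $\varphi=\varphi_{0,G}$, then for almost every $G$ the outputs converge linearly to an extreme point of $\K$. Its primal rank $r$ satisfies $r(r+1)/2\leq m$.

\emph{(iv) Nearest solution.} If $\varphi=\varphi_{1,G}$, then for almost every $G$ the outputs converge linearly to $P_\K G$.
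\end{thm}

\begin{rem}
If \eqref{P} and \eqref{D} are strictly feasible, then $\K$ is bounded, and the point in part~(ii) is the limit of the central path~\cite{LSZ}. The method reaches it to accuracy $\varepsilon$ with $O(\log(1/\varepsilon))$ eigendecompositions and applications of $\A$ and $\A^*$. It forms no Newton system.
\end{rem}

\subsection{Proof of Theorem \ref{thm:sdp}}
We only need to exhibit regular fixed points. For PDHG and ADMM this is known~\cite{KJY,Jiang,DLY}. We give a short argument that also covers $T_\varphi$.

\begin{lem}[A criterion for regularity]\label{lem:smooth}
Let $R$ be continuously differentiable near $\bar z\in\Z$. If $R(\bar z+v)=0$ for all small $v\in\ker R'(\bar z)$, then $\bar z$ is regular.
\end{lem}

\begin{proof}
Write a nearby point as $z=\bar z+v+w$, with $v$ in the kernel and $w$ orthogonal to it. Then $R(z)=R(z)-R(\bar z+v)=R'(\bar z)w+o(\|w\|)$. Thus $\|R(z)\|$ is at least a positive constant times $\|w\|$, and $\|w\|\geq\dist(z,\Z)$.
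\end{proof}

The map $\Pi$ is smooth near any nonsingular matrix $Y$. In an eigenbasis of $Y$, its derivative $E$ multiplies each entry by a scalar~\cite{SunSun}. The scalar is $1$ on the positive block, $0$ on the negative block, and strictly between $0$ and $1$ on the mixed blocks. If $\ip{E\Delta}{\Delta-E\Delta}=0$, then $\Delta$ is block diagonal. For small $\Delta$, therefore,
\begin{equation}\label{eq:exact}
\ip{E\Delta}{\Delta-E\Delta}=0\quad\Longrightarrow\quad\Pi(Y+\Delta)=\Pi(Y)+E\Delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sdp}]
(i) The first claim is Theorem~\ref{thm:main}(i). Now let $(\bar X,\bar y,\bar S)$ be strictly complementary. At this point PDHG evaluates $\Pi$ at the nonsingular matrix $\bar S-\eta\bar X$. A vector $v=(v_X,v_y,v_S)$ in the kernel of the derivative of the residual satisfies
\[
\A^*v_y+v_S=0,\qquad\A(v_X)=0,\qquad v_S=E\Delta,\quad\text{where }\Delta:=v_S-\eta v_X.
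\]
Hence $\ip{E\Delta}{\Delta-E\Delta}=-\eta\ip{v_S}{v_X}=0$. The only nonlinear operation in the step is $\Pi$, so \eqref{eq:exact} verifies the hypothesis of Lemma~\ref{lem:smooth}.

ADMM evaluates $\Pi$ at the nonsingular matrix $\bar X-\beta\bar S$. A kernel vector $\Delta$ satisfies $E\Delta\in\ker\A$ and $\Delta-E\Delta\perp\ker\A$, so the same argument applies. Now use Theorem~\ref{thm:main}(ii).

For the other parts, let $\Lf=\aff\K$. At every KKT point, $X$ is supported on the range of $\bar X$, and $S$ on its orthogonal complement. These support conditions and the linear feasibility equations hold on all of $\Lf$. Consequently $\K=\Lf\cap\mathcal C$, the set $\Lf$ meets the interior of $\mathcal C$, and $\B$ is injective on $V$.

Suppose $\prox_\varphi$ is continuously differentiable near a fixed point $\bar u$ of $T_\varphi$. Let $v$ be in the kernel of the derivative of $I-T_\varphi$ at $\bar u$, and put $\dot p:=\prox_\varphi'(\bar u)v$. By \eqref{eq:DR}, $\dot p=P_V(2\dot p-v)$. Therefore
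\begin{equation}\label{eq:kernel}
\dot p\in V,\qquad\ip{\dot p}{v-\dot p}=0.
\end{equation}

(ii) On $\Lf$, the function $\varphi_{\rm ac}$ is strictly convex, has a bounded domain, and tends to infinity at its boundary. It thus has a unique minimizer $p^*$, which is the analytic center. The point $\bar u:=p^*+\nabla\varphi_{\rm ac}(p^*)$ is fixed by $T_\varphi$, and the proximal map is smooth. Here $v-\dot p=\nabla^2\varphi_{\rm ac}(p^*)\dot p$, so \eqref{eq:kernel} forces $\B\dot p=0$. Then $\dot p=0$ and $v=0$. By Lemma~\ref{lem:smooth}, $\bar u$ is regular, and Theorem~\ref{thm:prescribed} applies.

(iii) and (iv) We use a theorem of Drusvyatskiy and Lewis~\cite{DL}: for a proper convex function $f$ and almost every $G$, the function $f-\ip G\cdot$ has at most one minimizer $p^*$, and it satisfies $G\in\ri\partial f(p^*)$. Take $f$ to be $\frac\lambda2\|\cdot\|^2$ plus the indicator of $\K$. A minimizer exists in both cases. Since $\Lf$ meets the interior of $\mathcal C$,
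\[
G-\lambda p^*\in\ri N_\K(p^*)=V^\perp+\ri N_{\mathcal C}(p^*).
\]
Put $W:=\B p^*$. Then $N_{\mathcal C}(p^*)=\{-\B^*\Lambda:\Lambda\succeq0,\ \Lambda W=0\}$, and its relative interior corresponds to $W+\Lambda\succ0$. For some such $\Lambda$,
\[
g:=\lambda p^*-G-\B^*\Lambda\in\partial\varphi(p^*)\cap V^\perp.
\]
So $\bar u:=p^*+g$ is fixed by $T_\varphi$. At $\bar u$, the proximal map evaluates $\Pi$ at $W-2\Lambda/(1+\lambda)$, which is nonsingular.

Let $E$ be the derivative of $\Pi$ there. The corresponding derivative of $P_{\mathcal C}$ is $J:=I-\frac12\B^*(I-E)\B$, and $0\preceq J\preceq I$. Since $\dot p=Jv/(1+\lambda)$, equation \eqref{eq:kernel} reads
\[
\ip{Jv}{v-Jv}+\lambda\ip{Jv}v=0.
\]
Both terms are nonnegative, and the first equals $\frac12\ip{E\B v}{\B v-E\B v}$. By \eqref{eq:exact} and Lemma~\ref{lem:smooth}, $\bar u$ is regular. Theorem~\ref{thm:prescribed} gives linear convergence to $p^*$.

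For $\lambda=1$, we have $p^*=P_\K G$. For $\lambda=0$, the point $p^*$ is the unique minimizer of a linear function on $\K$, so it is extreme. The set $\K$ is the product of the primal and dual optimal sets, and the primal optimal set is a face of the feasible set. The primal part of $p^*$ is therefore an extreme feasible point. The rank bound for such points is due to Pataki~\cite{Pataki}.
\end{proof}

\section{Conclusion}
Linear convergence of a splitting method near one solution can be turned into linear convergence from every starting point, using only evaluations of the method itself. For SDPs with a strictly complementary solution, the limit can also be prescribed. In particular, a first-order method can reach the limit of the central path at a linear rate.

This generality has costs. TriLog-PDHG has a single loop and contracts at every step. Algorithms~\ref{alg:restart} and~\ref{alg:select} have nested loops, and their errors are only bounded by a geometric sequence, with constants that depend on the instance. The analysis assumes exact arithmetic, and the division by $\tau$ in \eqref{eq:zoom} amplifies rounding errors. We have not tested the methods numerically. When no fixed point is regular, Theorem~\ref{thm:main} still gives selection, but we prove no rate.

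\end{document}
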